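# LOCAL POLICIES FOR NEAR OPTIMAL CONTROL OF QUEUEING NETWORKS OF ARBITRARY SIZE IN HEAVY TRAFFIC

Claude

*Autonomous unpublished manuscript*

This work concerns the scheduling of open multi-class queueing networks with Poisson arrivals, exponential service times, fixed routes and a long-run average holding cost. Route lengths, numbers of classes per station, rates and costs are bounded by a constant. The number $N$ of stations, the topology and the subcritical loads are arbitrary. For every $\delta>0$ we construct a policy whose cost is at most $(1+\delta)J^*+C_\delta N$, where $J^*$ is the optimal cost. Each server uses information from a bounded neighborhood and performs a bounded amount of computation per decision. We also show that the value of the Brownian control problem is within $\delta J^*+C_\delta N$ of $J^*$. The additive term is negligible whenever the average of $1/(1-\text{load})$ over the stations is large. Heavy traffic approximation and near optimal control therefore hold uniformly in the size of the network. At fixed loads, in contrast, approximating $J^*$ within a small constant factor is NP-hard for the same family.

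## 1. Introduction.

Optimal control of queueing networks is intractable in general [19]. Harrison [14] proposed to replace a heavily loaded network by a Brownian control problem (BCP), to solve that problem, and to translate its solution into a scheduling policy. The aim is to obtain provably good policies for networks too complex to be optimized directly.

The program has been completed mainly where the BCP can be solved. This includes networks with a one-dimensional workload [3, 5] and the crisscross network. For the latter, Budhiraja and Ghosh [7] derived an asymptotically optimal threshold policy from a pathwise solution of the BCP, and a further parameter regime was treated in [9]. For general unitary networks with discounted cost, convergence of the value functions was proved in [8]. The policy there is built from a near optimal control for the BCP, which has to be supplied. For average cost, an asymptotic lower bound for resource sharing networks is given in [6]. Ata, Guang, Harrison and Si [2] solve Brownian problems numerically in high dimension and conjecture that the resulting policies are nearly optimal.

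In all these limit theorems the network is fixed while the load tends to one. They leave open whether a larger network must be closer to saturation before the approximation is accurate. They also leave open whether a near optimal policy for a large network can be computed, and whether it requires central control.

We settle these questions for networks with bounded local structure. Theorem 4.1 gives a policy $\pi$ with

$$J(\pi)\le(1+\delta)J^*+C_\delta N,$$

in which each server looks only a bounded distance away and does bounded work per review. The theorem also compares $J^*$ with the value of the BCP to the same accuracy. No constant depends on $N$ or on the loads. The workload may have any dimension, the stations may approach saturation at unrelated rates, and no monotonicity of the effective cost is assumed. The network may be an expander, which cannot be cut into small pieces at small cost. Theorem 4.3 shows that it is congestion, and not sparsity alone, that makes the problem tractable. Locality results for networked Markov decision processes, such as [20], assume weak interaction between neighbors. No such assumption is made here.

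The proof compares both the network and the BCP with a convex planning problem that has a bounded number of stages. The main difficulty is that only a first moment bound, summed over the whole network, is known for an optimal policy. In a large network some queues are always exceptionally long, and they must be removed without disturbing the rest. This is done in Theorem 4.7.

Several ingredients are borrowed. Discrete review policies go back to Harrison [15]. The recursive evaluation of stochastic gradient iterates on a space of policies is due to Zhang and Jaillet [21]; see also [10]. Local approximation of linear programs by short iterations is familiar in distributed computing [17]. Our random grouping of scales is a form of Baker's shifting technique [4].

The constants are very large: the radius of the neighborhood is doubly exponential in $1/\delta^2$. The result is thus a structural one rather than a practical algorithm. Nonexponential service times and routing decisions are not treated.

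Section 2 describes the model. Section 3 introduces the BCP, the planning problem and the policy. In Section 4 the main results are stated and reduced to Theorems 4.6–4.8. These, and the hardness result, are proved in Section 5.

## 2. The network.

### 2.1. *Queueing network model.*

There are $N$ single-server stations and finitely many job types. Each type arrives in a Poisson stream and follows a fixed route, which may revisit stations. A *class* $j$ is a step on the route of a type. It has a station $s(j)$, an exponential service rate $\mu_j$, a holding cost $h_j$, and the arrival rate $\lambda_j$ of its type. Let $\mathcal C_k$ be the set of classes at station $k$. Write $i\preceq j$ if class $i$ is at or before $j$ on the same route.

The arrival stream of a type is called its *source*, and is assigned to the first station of the route. Sources and classes together are called *clocks*. For a class $j$, let $o(j)$ be its source and $j^-$ the clock immediately preceding it. Define

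$$\varepsilon_k\doteq1-\sum_{j\in\mathcal C_k}\frac{\lambda_j}{\mu_j},\qquad S\doteq\sum_{k=1}^N\frac1{\varepsilon_k}.$$

**DEFINITION 2.1.** For an integer $\kappa\ge2$, let $\mathcal N(\kappa)$ be the family of networks in which every route has at most $\kappa$ steps, $1\le|\mathcal C_k|\le\kappa$ and $\varepsilon_k>0$ for all $k$, and all $\lambda_j,\mu_j,h_j$ lie in $[1/\kappa,\kappa]$.

Two stations are adjacent if they are consecutive on some route. The resulting graph has degree at most $2\kappa$, and $d(k,l)$ denotes its distance. The symbols $c,C$ denote positive constants that depend only on $\kappa$ and may change from line to line. For a function $Y$, put $Y(s,t]\doteq Y(t)-Y(s)$. For a sequence $y$ indexed by time slots, put $y(a,n]\doteq\sum_{a<i\le n}y(i)$.

### 2.2. *Scheduling control.*

The network starts empty. Preemption, idling and sharing of a server are allowed. An *admissible policy* consists of a filtered probability space, predictable processes $a_j\ge0$ with $\sum_{j\in\mathcal C_k}a_j\le1$, and counting processes $D_j$ without common jumps. The intensity of $D_j$ is $\lambda_j$ for a source and $\mu_ja_j$ for a class. We require $Q_j\doteq D_{j^-}-D_j\ge0$. Thus a policy may use the whole history of the whole network.

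Let $M_j$ be $D_j$ minus its compensator. Put $V_j(t)\doteq\int_0^t(\mu_ja_j-\lambda_j)\,ds$ for classes and $V_j\doteq0$ for sources. Then, with $X_j\doteq M_{j^-}-M_j$,

$$Q_j=X_j+V_{j^-}-V_j\ge0,\qquad I_k(t)\doteq\varepsilon_kt-\sum_{j\in\mathcal C_k}\frac{V_j(t)}{\mu_j}\ \text{ is nondecreasing}.\tag{2.1}$$

The upstream contents $B_j$ and the workloads $W_k$ are

$$B_j\doteq\sum_{i\preceq j}Q_i=M_{o(j)}-M_j-V_j,\qquad W_k(t)\doteq\sum_{j\in\mathcal C_k}\frac{B_j(t)}{\mu_j}=M^W_k(t)-\varepsilon_kt+I_k(t),\tag{2.2}$$

where $M^W_k\doteq\sum_{j\in\mathcal C_k}(M_{o(j)}-M_j)/\mu_j$. Note that $\sum_kW_k\le C\,h\cdot Q$. The intensities are bounded, so the Burkholder–Davis–Gundy inequality gives, for finite stopping times $\sigma$,

$$\mathbb E\Big[\sup_{u\le t}|M_j(\sigma,\sigma+u]|^4\,\Big|\,\mathcal F_\sigma\Big]\le Ct^2,\qquad t\ge1.\tag{2.3}$$

### 2.3. *The cost function.*

The cost of a policy $\pi$ is

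$$J(\pi)\doteq\limsup_{t\to\infty}\frac1t\,\mathbb E\int_0^th\cdot Q(s)\,ds,\tag{2.4}$$

and $J^*$ is its infimum over admissible policies.

## 3. Brownian control problem.

Harrison's approximation replaces the martingales in (2.1) by Brownian motions with the nominal variances. We state it without rescaling, since our networks have no single heavy traffic parameter.

**DEFINITION 3.1 (BCP).** Let the $M_j$ be independent Brownian motions with variance parameters $\lambda_j$, with respect to some filtration. A control is an adapted process $V$, right continuous with left limits, such that $V(0)=0$, $V_j=0$ for sources, and (2.1) holds. Its cost is given by (2.4), and $\tilde J^*$ is the infimum of the costs.

Relations (2.2) and (2.3) hold in the BCP as well.

### 3.1. *Reduction to a planning problem.*

Let $\delta$ be the reciprocal of an integer, sufficiently small in terms of $\kappa$. Set

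$$\Lambda\doteq2^{2/\delta^2},\quad K\doteq2^{\Lambda/\delta},\quad n_0\doteq\frac{\Lambda K^2}{\delta^6},\quad m\doteq\frac{\Lambda n_0}{\delta},\quad T\doteq\Big(\frac{m\Lambda K}{\delta^2}\Big)^2.$$

Two further constants, $r_0$ and $R_0\ge\kappa$, will be taken sufficiently large in terms of $\kappa$ and $\delta$.

*Scales.* With $g\doteq4\kappa$, define

$$r_k\doteq r_0\vee\max_l\frac{g^{-d(k,l)}}{\varepsilon_l}.\tag{3.1}$$

For a clock $j$, write $r_j\doteq r_{s(j)}$. At most $(2\kappa)^d$ stations are at distance $d$ from a given one. Hence

$$r_k\le g^{d(k,l)}r_l,\qquad \bar S\doteq\sum_kr_k\le2S+r_0N.\tag{3.2}$$

The *truncated scales* $r_k'\le r_k$ are defined by restricting the maximum in (3.1) to $d(k,l)\le R_0$. The constructions below can be carried out with either set of scales.

*Margins.* For a class $j$, let

$$e_j\doteq\min_{i\succeq j}\varepsilon_{s(i)},\qquad\gamma_j\doteq\frac{\delta e_j}{\kappa^3},\qquad w_j\doteq\sum_{i\preceq j}\gamma_i.$$

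The $\gamma_j$ are nondecreasing along each route. For either set of scales,

$$\gamma_j\ge\frac{c\delta}{r_j},\qquad w_j\le\kappa\gamma_j,\qquad\sum_{j\in\mathcal C_k}\frac{w_j}{\mu_j}\le\delta\varepsilon_k.\tag{3.3}$$

*Bands.* Let $U$ be uniform on $[0,1]$. The *level* of station $k$ is the largest number of the form $K^{i+U}$, $i\in\mathbb Z$, that does not exceed $r_k$. A *band* is the set of all stations with a given level $\ell$. In that band, time is divided into *slots* of length $\tau\doteq\delta^4\ell^2$, and $m$ consecutive slots form a *period*. For a class $j$ of the band,

$$\delta^4r_j^2/K^2\le\tau\le\delta^4r_j^2,\qquad\gamma_j\tau n_0\ge c\Lambda r_j/\delta.\tag{3.4}$$

A class $j$ is *inner* if $s(j)$ and $s(j^-)$ lie in the same band.

*The planning problem of a band $\mathbf b$.* The noise is an array $\xi=(\xi_j(n))$, indexed by the clocks of the band and by $1\le n\le m$. Its entries are independent, and $\xi_j(n)+\lambda_j\tau$ is Poisson with mean $\lambda_j\tau$. The decision of station $k$ in slot $n$ is a vector $(v_j(n))_{j\in\mathcal C_k}$ in

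$$\mathcal V_k\doteq\Big\{x:\ |x_j|\le\Lambda r_k,\ \ \sum_{j\in\mathcal C_k}x_j/\mu_j\le(1-\delta)\varepsilon_k\tau\Big\}.$$

For sources, $v_j\doteq0$. A *plan* is a measurable map $\xi\mapsto v$ such that $v(n)$ depends only on $\xi(1),\dots,\xi(n)$. For inner classes $j$ and stations $k$ of the band, define

$$Z_j(n)\doteq\max_{0\le a\le n}\Big[(\xi_{j^-}-\xi_j+v_{j^-}-v_j)(a,n]-\tfrac12\gamma_j\tau(n-a)\Big],\tag{3.5}$$

$$b_k(n)\doteq\max_{j\in\mathcal C_k}\ \max_{0\le a\le a'\le n}\Big[\,|v_j(a,a']|-\tfrac1{16}\gamma_j\tau(a'-a)\Big].$$

The problem is to minimize, over plans, the expectation of

$$F_{\mathbf b}(v,\xi)\doteq\sum_{j\text{ inner}}\frac{h_j}m\sum_{n=1}^mZ_j(n)+\frac1\delta\sum_{k\in\mathbf b}\big(b_k(m)-\Lambda r_k\big)^+.\tag{3.6}$$

This function is convex in $v$. Select an active affine function in each maximum, breaking ties in a fixed order. This gives a subgradient $\partial F_{\mathbf b}(v,\xi)$ whose entries are bounded by $2\kappa+1/\delta\le2/\delta$. Its entries at station $k$ involve only $k$ and its neighbors.

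*An approximate solution.* Draw independent copies $\chi^0,\dots,\chi^{T-1}$ of $\xi$. Let $\xi^{n,i}$ agree with $\xi$ in slots $1,\dots,n$ and with $\chi^i$ in later slots. Starting from $v^0\doteq0$, define plans by

$$v^{i+1}(n;\xi)\doteq\Pi\Big[v^i(n;\xi)-\vartheta\,\partial_nF_{\mathbf b}\big(v^i(\cdot\,;\xi^{n,i}),\xi^{n,i}\big)\Big],\qquad\vartheta\doteq\frac{\delta\Lambda K\ell}{\sqrt T}.\tag{3.7}$$

Here $\Pi$ is the Euclidean projection onto $\prod_k\mathcal V_k$, and $\partial_n$ selects the entries for slot $n$. Put $\bar v\doteq T^{-1}\sum_{i<T}v^i$.

### 3.2. *The policy.*

Since service times are exponential, the network can be driven by independent unit Poisson processes $E_{j,n}$, one for each clock and slot. Suppose class $j$ is given the share $\bar a_j$ of its server in slot $n$. Its *potential completions* in that slot are the points of $E_{j,n}$ run at speed $\mu_j\bar a_j$. Those that find the buffer nonempty are actual completions. Sources run at speed $\lambda_j$. At the end of the slot the station records the *nominal count*

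$$\xi_j(n)\doteq E_{j,n}(\lambda_j\tau)-\lambda_j\tau.$$

Any part of $E_{j,n}$ that was not seen through actual service is simulated by the station. The nominal counts are independent and are unaffected by decisions.

**DEFINITION 3.2 (Control policy).** Each band draws new arrays $\chi^i$ in each period. At the end of the $p$th slot of a period, station $k$ evaluates its components of $\bar v(p)$ on the nominal counts of that period. Let $n$ be the index of this slot counted from time zero. For $j\in\mathcal C_k$, set

$$u_j(n)\doteq\bar v_j(p)\,\mathbf 1\{b_k(p)\le2\Lambda r_k\},$$

where $b_k(p)$ is computed from $\bar v$. Set $u_j(0)\doteq0$, and $u_j\doteq0$ for sources. In slot $n+1$, class $j$ receives the share

$$\bar a_j\doteq\frac{\lambda_j+w_j+u_j(n)/\tau}{\mu_j}.$$

The policy $\pi$ is obtained by carrying out this construction with the truncated scales.

By (3.3) and the definition of $\mathcal V_k$, the shares at a station sum to at most one. They are nonnegative for large $r_0$, because $|u_j|/\tau\le\Lambda K^2/(\delta^4r_0)$. Thus $\pi$ is admissible, with $a_j=\bar a_j\mathbf 1\{Q_j(\cdot-)>0\}$.

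The terms $w_j$ give buffer $j$ a small downward drift $\gamma_j$, which absorbs errors. The indicator acts as a valve. If a station's cumulative deviation becomes too large, the valve shuts for the rest of the period.

**REMARK 3.3.** One evaluation of (3.7) at station $k$ requires at most $(2\kappa+1)m+1$ evaluations of the preceding iterate, all at $k$ or its neighbors. The shares of station $k$ are therefore determined by $U$ and by the parameters, nominal counts and random numbers of the stations within distance

$$R\doteq R_0+T+\kappa+1.$$

They are computed with a number of real-number operations and random draws that is bounded in terms of $\kappa$ and $\delta$. Since decisions do not affect nominal counts, no information is relayed over longer distances as time passes.

## 4. Proof of near optimality of the proposed policy.

The following is the main result.

**THEOREM 4.1.** *There is a constant $C=C(\kappa)$ such that, for all sufficiently small $\delta$ and suitable $r_0,R_0,C_\delta$ depending only on $\kappa$ and $\delta$, every network in $\mathcal N(\kappa)$ satisfies*

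$$\text{(a)}\quad J(\pi)\le(1+C\delta)J^*+C_\delta N,\qquad\qquad\text{(b)}\quad|J^*-\tilde J^*|\le C\delta J^*+C_\delta N.$$

*The policy $\pi$ has the locality and complexity described in Remark 3.3.*

Together with Lemma 4.5 below, this gives the following.

**COROLLARY 4.2.** *Along any sequence of networks in $\mathcal N(\kappa)$ with $S/N\to\infty$,*

$$J^*/\tilde J^*\to1,\qquad\limsup J(\pi)/J^*\le1+C\delta.$$

*Letting $\delta$ tend to zero slowly enough gives an asymptotically optimal sequence of policies.*

The size and topology may vary arbitrarily along the sequence. For a fixed topology, it is enough that one station approaches saturation. In particular, the corollary covers the crisscross network with average cost in all its parameter regimes.

**THEOREM 4.3.** *There are $\kappa$ and $\delta_0>0$ such that approximating $J^*$ within the factor $1+\delta_0$ is NP-hard on $\mathcal N(\kappa)$, even when all $\varepsilon_k\ge1/\kappa$.*

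**REMARK 4.4.** The proof of Theorem 4.1 shows that $\mathbb E\sum_{\mathbf b}F_{\mathbf b}(\bar v,\xi)$ is within $C\delta J^*+C_\delta N$ of $J^*$. The $L^2$ norm of this sum is at most $C_\delta\bar S$. Averaging a bounded number of samples therefore estimates $J^*$ to the same order of accuracy, in randomized polynomial time. By Theorem 4.3, no such algorithm can dispense with the additive term unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

*Outline of the proof.* Theorem 4.7 turns any policy, or any control for the BCP, into plans of nearly the same cost. Theorem 4.6 shows that $\bar v$ is nearly as good as any plan. Theorem 4.8 transfers the cost of $\bar v$ back to the network and to the BCP. The errors are of order $\delta\bar S$, and the next lemma, proved in the Appendix, compares them with the optimal cost.

**LEMMA 4.5.** *If $J$ is the cost of an admissible policy or of a control for the BCP, then $S\le C(J+N)$.*

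For a path $Y$ and $\gamma\ge0$, write

$$\Gamma_\gamma(Y)(t)\doteq\sup_{0\le s\le t}\big[Y(s,t]-\gamma(t-s)\big].$$

For a sequence $y$ indexed by slots of length $\tau$, with $y(0)=0$, write $\hat y(t)\doteq\tau^{-1}\int_0^ty(\lfloor s/\tau\rfloor)\,ds$.

Under Definition 3.2, the potential input to buffer $j$ minus its potential output is

$$P_j(t)=X_j(t)+\hat u_{j^-}(t)-\hat u_j(t)-\gamma_jt.\tag{4.1}$$

Here $X_j=M_{j^-}-M_j$ is formed from the compensated *potential* completions, which also satisfy (2.3). During a busy period of buffer $j$, all its potential completions are actual, and its actual input is at most its potential input. Hence

$$Q_j\le\bar Q_j\doteq\Gamma_0(P_j).$$

The same construction gives a control for the BCP. Obtain $\xi_j(n)$ from the increment of the Brownian motion $M_j$ over slot $n$ by the quantile transformation. Define $u$, $P$ and $\bar Q$ as above, and set

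$$V_j(t)\doteq\hat u_j(t)+w_jt-\sum_{i\preceq j}\big(\bar Q_i(t)-P_i(t)\big).$$

Each $\bar Q_i-P_i$ is nondecreasing, so (2.1) holds with $Q=\bar Q$.

In the next three theorems the value of $U$ is fixed. The scales are those in (3.1) unless stated otherwise.

**THEOREM 4.6.** *For every band $\mathbf b$ and every plan $v$,*

$$\mathbb EF_{\mathbf b}(\bar v,\xi)\le\mathbb EF_{\mathbf b}(v,\xi)+C\delta\sum_{k\in\mathbf b}r_k.$$

**THEOREM 4.7.** *Let $J<\infty$ be the cost of an admissible policy or of a control for the BCP. Then there are plans $v^{\mathbf b}$ such that*

$$\sum_{\mathbf b}\mathbb EF_{\mathbf b}(v^{\mathbf b},\xi)\le(1+C\delta)J+C\delta\bar S.$$

**THEOREM 4.8.** *The following hold in both the network and the BCP.*

(a) *With either set of scales, $\mathbb E\bar Q_j(t)\le C\Lambda(r_j+r_{j^-})$ for all $j$ and $t$.*

(b) *With the scales (3.1),*

$$\limsup_{t\to\infty}\frac1t\,\mathbb E\int_0^th\cdot\bar Q\,ds\le\sum_{\mathbf b}\mathbb EF_{\mathbf b}(\bar v,\xi)+C\delta\bar S+C\Lambda\sum_{j\text{ not inner}}r_j.$$

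**PROOF OF THEOREM 4.1.** Both $J^*$ and $\tilde J^*$ are finite by Theorem 4.8(a). Let $J$ be as in Theorem 4.7, and first use the scales (3.1).

Adjacent scales differ by a factor of at most $g$. So a class fails to be inner with probability at most $\log g/\log K\le C\delta/\Lambda$ over $U$. Combine the three theorems and integrate over $U$, using Theorem 4.8(a) to apply Fatou's lemma to the upper limit. In either model, the long-run average of $\mathbb E\,h\cdot\bar Q$ is then at most

$$(1+C\delta)J+C\delta\bar S.\tag{4.2}$$

Now pass to the truncated scales. Let $\mathcal D\doteq\{k:r_k'\ne r_k\}$. For $k\in\mathcal D$, the maximum in (3.1) is attained at distance greater than $R_0$. Therefore

$$\sum_{k\in\mathcal D}r_k\le S\sum_{d>R_0}(2\kappa/g)^d=2^{-R_0}S.$$

If $d(s(j),\mathcal D)>T+1$, the process $P_j$ has the same law for the two sets of scales. By Theorem 4.8(a) and (3.2), the remaining classes contribute at most $C\Lambda(2\kappa g)^{T+1}2^{-R_0}S$. Choose $R_0$ so that this is at most $\delta S$. Then (4.2) holds for the truncated scales as well.

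By (3.2) and Lemma 4.5, $\bar S\le C(J+r_0N)$. Taking the infimum over $J$ gives

$$\max\{J(\pi),\tilde J^*\}\le(1+C\delta)\min\{J^*,\tilde J^*\}+Cr_0N.$$

Since $J^*\le J(\pi)$, both assertions follow. $\square$

## 5. Proofs of Theorems 4.3 and 4.6–4.8.

We use three elementary lemmas, whose proofs are in the Appendix.

**LEMMA 5.1.** *Let $x,\gamma>0$, and suppose $\mathbb E\sup_{u\le t}|Y(u)|^4\le At^2$ for all $t\ge x/\gamma$. Then*

$$\mathbb E\Big[\sup_{u\ge0}\big(|Y(u)|-\gamma u\big)-x\Big]^+\le\frac{8A}{\gamma^2x}.$$

Apply this to $Y(u)=X_j((t-u)^+,t]$ and use (2.3). For $0<\gamma\le1$ and $x\ge1$, we obtain

$$\mathbb E\big[\Gamma_\gamma(X_j)(t)-x\big]^+\le\frac C{\gamma^2x},\qquad\mathbb E\,\Gamma_\gamma(X_j)(t)\le\frac C\gamma.\tag{5.1}$$

The second lemma is a form of Kingman's bound [16].

**LEMMA 5.2.** *Let $\zeta(n)$ be martingale differences with $\mathbb E\zeta(n)^2\le\sigma^2$. For $y>0$, put $L_n\doteq\max_{0\le a\le n}[\zeta(a,n]-y(n-a)]$. Then $n^{-1}\sum_{i<n}\mathbb EL_i\le\sigma^2/(2y)$.*

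**LEMMA 5.3.** *Fix $\tau\ge1$ and an admissible policy or a control for the BCP, with any initial state. On an extension of the probability space there are a filtration $\mathcal G_n\supseteq\mathcal F_{n\tau}$ and adapted vectors $\xi(n)$ with the following properties. Each $\xi(n)$ is independent of $\mathcal G_{n-1}$ and has independent centered Poisson$(\lambda_j\tau)$ entries. The errors $\zeta_j(n)\doteq M_j((n-1)\tau,n\tau]-\xi_j(n)$ satisfy*

$$\mathbb E\zeta_j(n)^2\le\begin{cases}\mathbb E\,|V_j((n-1)\tau,n\tau]|&\text{in the network},\\ \omega(\tau)\tau&\text{in the BCP}.\end{cases}$$

*Here $\omega$ depends only on $\kappa$, and $\omega(\tau)\to0$ as $\tau\to\infty$. In the BCP, $\xi$ is given by the quantile transformation.*

**PROOF OF THEOREM 4.6.** Let $\|\cdot\|$ be the Euclidean norm over all classes and slots of the band. There are at most $\kappa m|\mathbf b|$ coordinates, and each coordinate of $v$ is bounded by $\Lambda K\ell$.

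Condition on $\chi^0,\dots,\chi^{i-1}$. The array $\xi^{n,i}$ has the law of $\xi$, and $v^i(n)-v(n)$ takes the same value on the two arrays. Hence

$$\sum_n\mathbb E\big\langle\partial_nF_{\mathbf b}(v^i(\cdot\,;\xi^{n,i}),\xi^{n,i}),\,v^i(n)-v(n)\big\rangle=\mathbb E\langle\partial F_{\mathbf b}(v^i,\xi),v^i-v\rangle\ge\mathbb EF_{\mathbf b}(v^i,\xi)-\mathbb EF_{\mathbf b}(v,\xi).$$

Since $\Pi$ is nonexpansive,

$$\mathbb E\|v^{i+1}-v\|^2\le\mathbb E\|v^i-v\|^2-2\vartheta\big[\mathbb EF_{\mathbf b}(v^i,\xi)-\mathbb EF_{\mathbf b}(v,\xi)\big]+\frac{4\vartheta^2\kappa m|\mathbf b|}{\delta^2}.$$

As in [18], summing over $i$ and using convexity gives

$$\mathbb EF_{\mathbf b}(\bar v,\xi)-\mathbb EF_{\mathbf b}(v,\xi)\le\kappa m|\mathbf b|\Big(\frac{(\Lambda K\ell)^2}{2\vartheta T}+\frac{2\vartheta}{\delta^2}\Big)=\tfrac52\kappa\delta\ell|\mathbf b|.$$

Finally, $\ell\le r_k$ for $k\in\mathbf b$. $\square$

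**PROOF OF THEOREM 4.7.**

*Step 1: Choice of a starting time and a truncation level.* The argument involves only a bounded time interval $[0,t_2]$, whose length depends on the network and $\delta$. For nonnegative $f$, put

$$\nu(f)\doteq\frac1{t_1}\,\mathbb E\int_0^{t_1+t_2}f(Q(s))\,ds.$$

Choose $t_1$ so large that $\nu(h\cdot Q)\le J+1$. Move the time origin to an independent time, uniform on $[0,t_1]$. Relations (2.1)–(2.3) continue to hold for increments, and

$$\mathbb Ef(Q(t))\le\nu(f),\qquad0\le t\le t_2.\tag{5.2}$$

Let $c_1\doteq(48\kappa^4g^\kappa)^{-1}$. For $W\ge0$ and $r>0$,

$$\sum_{i\ge0}2^ir\,\mathbf 1\{W>c_12^ir\}\le2W/c_1.$$

Hence there is $L=2^i$, with $\delta^{-2}\le i<2\delta^{-2}$, such that

$$\sum_lLr_l\,\nu(W_l>c_1Lr_l)\le C\delta^2(J+1).\tag{5.3}$$

For small $\delta$ we have $\delta^{-5}\le L\le\Lambda$.

*Step 2: Truncation of the control.* At station $k$, divide time into *rounds*. The length of a round is the least multiple of the slot length that is at least $Lr_k^2/\delta^2$. List the classes $j_1,\dots,j_q$ of the station so that

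$$e_{j_1}\le\dots\le e_{j_q}.$$

For $t$ in a round beginning at time $s$, put

$$H_a(t)\doteq\sum_{a'\le a}V_{j_{a'}}(s,t]/\mu_{j_{a'}},\qquad0\le a\le q.$$

Let $\tilde H_a$ be the projection of $H_a$ onto $[-Lr_k/(8\kappa),\,Lr_k/(8\kappa)]$. Define $\tilde V$, round by round, by

$$\tilde V_{j_a}(s,t]\doteq\mu_{j_a}\big(\tilde H_a(t)-\tilde H_{a-1}(t)\big).$$

For sources, $\tilde V_j\doteq0$. Truncating partial sums preserves the capacity constraint. The ordering ensures that a class is affected only by classes whose margins are no larger than its own.

Within a round, $\tilde V_j$ stays within $Lr_k/4$ of its initial value. So for all $s\le t$ and $j\in\mathcal C_k$,

$$|\tilde V_j(s,t]|\le Lr_k+\frac{\delta^2(t-s)}{4r_k}\le Lr_k+\frac{\gamma_j}{16}(t-s),\tag{5.4}$$

by (3.3). Define

$$v_j(n)\doteq(1-\delta)\,\tilde V_j((n-1)\tau,n\tau].$$

Then $|v_j(n)|\le\Lambda r_k$. By (2.1), $H_q$ increases by at most $\varepsilon_k\tau$ over a slot, and so does $\tilde H_q$. Thus the decisions lie in $\mathcal V_k$. By (5.4), the penalty terms in (3.6) vanish.

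For each band, take $\xi$ from Lemma 5.3. The vector $v(n)$ is $\mathcal G_n$-measurable, and later noise is independent of $\mathcal G_n$. Hence the conditional expectation of $v$ given the noise array of the band is a plan. By Jensen's inequality its expected cost is at most $\mathbb EF_{\mathbf b}(v,\xi)$. It remains to bound $\mathbb EZ_j(n)$ for $v$ itself.

*Step 3: Comparison with the original queue.* Fix an inner class $j$ and $n\le m$, and put $t\doteq n\tau$. Then $Z_j(n)\le\sup_{s\le t}\Delta(s)+\mathcal E_j$, where

$$\Delta(s)\doteq X_j(s,t]+(1-\delta)(\tilde V_{j^-}-\tilde V_j)(s,t]-\tfrac12\gamma_j(t-s),\qquad\mathcal E_j\doteq\sum_{i\le m}\big(|\zeta_{j^-}(i)|+|\zeta_j(i)|\big).$$

Let $Y\doteq\Gamma_{\gamma_j/8}(X_j)(t)$. By (5.4) and the monotonicity of the margins along the route,

$$\Delta(s)\le Y+CLr_j-\tfrac14\gamma_j(t-s).$$

Therefore $\Delta(s)\le Y-Lr_j$ outside the window $\mathcal I\doteq[(t-t')^+,t]$, where $t'\doteq CLr_j/\gamma_j$ for a suitable $C$.

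Let $\mathcal A$ be the event that $\tilde V_j$ and $\tilde V_{j^-}$ have the same increments on $\mathcal I$ as $V_j$ and $V_{j^-}$. On $\mathcal A$, for $s\in\mathcal I$, (2.1) gives

$$\Delta(s)=(1-\delta)Q_j(s,t]+\delta X_j(s,t]-\tfrac12\gamma_j(t-s)\le Q_j(t)+\delta\,\Gamma_{c/r_j}(X_j)(t).$$

Combining the bounds,

$$Z_j(n)\le Q_j(t)+\delta\,\Gamma_{c/r_j}(X_j)(t)+(Y-Lr_j)^++CLr_j\mathbf 1_{\mathcal A^c}+\mathcal E_j.$$

By (5.1), (5.2) and $L\ge\delta^{-3}$,

$$\mathbb EZ_j(n)\le\nu(Q_j)+C\delta r_j+CLr_j\,\mathbb P(\mathcal A^c)+\mathbb E\mathcal E_j.\tag{5.5}$$

*Step 4: The probability of truncation.* We have $t'\le CLr_j^2/\delta$. So for small $\delta$, the window $\mathcal I$ is covered by two rounds of each station $k\in\{s(j),s(j^-)\}$.

Suppose $\mathcal A$ fails. By the ordering in Step 2, there are such a station $k$, such a round beginning at a time $s$, and a class $i\in\mathcal C_k$ with $e_i\le e_j$, for which

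$$|V_i(s,u]|>Lr_k/(8\kappa^3)$$

at some time $u\in\mathcal I$ of that round. Let $l$ be a station at or after $i$ on its route with $\varepsilon_l=e_i$. Then $B_i\le\kappa W_l$ and $d(k,l)\le\kappa$. Put $x\doteq2c_1Lr_l$. By (2.2), at least one of the following holds:

1. The supremum of $|(M_{o(i)}-M_i)(s,\cdot\,]|$ over the round exceeds $Lr_k/(24\kappa^3)$.
2. $W_l(s)>x$.
3. $\sup_{\mathcal I}W_l>x$.

By (2.3), the first event has probability at most $C/(\delta^4L^2)\le C\delta/L$. The second has probability at most $\nu(W_l>x/2)$.

For the third event we use the fact that a large workload persists. Put $t_x\doteq x/(4\varepsilon_l)$, and consider the first time in $\mathcal I$ at which $W_l$ exceeds $x$. The conditional probability that $M_l^W$ moves by $x/4$ or more in the next $t_x$ time units is at most

$$\frac{Ct_x}{x^2}\le\frac C{x\varepsilon_l}\le\frac CL\le\frac12.$$

If it does not, then by (2.2), $W_l>x/2$ throughout that time. Integrating over time and using (5.2),

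$$\tfrac12t_x\,\mathbb P\Big(\sup_{\mathcal I}W_l>x\Big)\le(t'+t_x)\,\nu(W_l>x/2).$$

Since $\varepsilon_l\le e_j$, we have $t'\le CLr_j/(\delta\varepsilon_l)\le Ct_x/\delta$. There are at most $C$ choices of $k$, $s$ and $i$. Thus

$$Lr_j\,\mathbb P(\mathcal A^c)\le C\delta r_j+\frac C\delta\sum_{l:\,d(l,s(j))\le\kappa+1}Lr_l\,\nu(W_l>c_1Lr_l).$$

By (5.3), the sum of the right side over $j$ is at most $C\delta(\bar S+J+1)$.

*Step 5: The coupling error.* In the network, (2.2) and (5.2) give, for each class $i$ and slot $n$,

$$\mathbb E|V_i((n-1)\tau,n\tau]|\le C\sqrt\tau+2\kappa\,\nu(W_{s(i)}).$$

Use Lemma 5.3, the bound $\sqrt\tau\le r_i$, and the inequality $m\sqrt y\le\delta y+m^2/\delta$. For $r_0\ge m^2/\delta^2$, we obtain

$$\sum_j\mathbb E\mathcal E_j\le C\delta(\bar S+J+1).$$

In the BCP, $\mathbb E\mathcal E_j\le2m\sqrt{\omega(\tau)}\,r_j\le\delta r_j$ for large $r_0$, by (3.4).

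Multiply (5.5) by $h_j$, average over $n$, and sum over $j$. Since $1\le\delta\bar S$, the theorem follows. $\square$

**PROOF OF THEOREM 4.8.** Within one period, the valve ensures that

$$|u_j(a,n]|\le2\Lambda r_j+\gamma_j\tau(n-a)/16.$$

A general interval $(a,n]$ meets at most $2+(n-a)/m$ periods, and $m\gamma_j\tau\ge32\Lambda r_j$ by (3.4). Hence

$$|u_j(a,n]|\le4\Lambda r_j+\tfrac18\gamma_j\tau(n-a),\qquad|\hat u_j(s,t]|\le6\Lambda r_j+\tfrac18\gamma_j(t-s).\tag{5.6}$$

By (4.1), $\bar Q_j\le6\Lambda(r_j+r_{j^-})+\Gamma_{3\gamma_j/4}(X_j)$. Part (a) now follows from (5.1) and (3.3).

For part (b), the classes that are not inner are covered by (a). Fix an inner class $j$. Define $\zeta_i(n)\doteq M_i((n-1)\tau,n\tau]-\xi_i(n)$, and put

$$y\doteq\xi_{j^-}-\xi_j+u_{j^-}-u_j,\qquad\zeta\doteq\zeta_{j^-}-\zeta_j.$$

Then $P_j(t)=\hat y(t)+\hat\zeta(t)+O(t)-\gamma_jt$. The remainder $|O(t)|$ is at most the oscillation of $X_j$ over the current slot and the preceding one. Therefore

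$$\bar Q_j\le\Gamma_{\gamma_j/2}(\hat y)+\Gamma_{\gamma_j/4}(\hat\zeta)+\Gamma_{\gamma_j/4}(O).\tag{5.7}$$

For any sequence $z$, the function $\Gamma_\gamma(\hat z)$ is convex on each slot. At time $(n+1)\tau$ it equals $\max_{0\le a\le n}[z(a,n]-\gamma\tau(n-a)]$. So for the first two terms of (5.7), it suffices to bound long-run averages of these discrete maxima.

*The third term.* For $t'\ge r_j^2$, (2.3) and (3.4) give

$$\mathbb E\sup_{u\le t'}|O((t-u)^+)|^4\le C(1+t'/\tau)\tau^2\le C\delta^4t'^2.$$

Lemma 5.1, with $x=\delta r_j$ and $\gamma=c\delta/r_j$, shows that the third term has expectation at most $C\delta r_j$.

*The second term.* The $\zeta(n)$ are martingale differences. In the network, $\zeta_i(n)$ vanishes for a source and has conditional variance $|w_i\tau+u_i(n-1)|$ for a class. So in either model,

$$\mathbb E\zeta(n)^2\le C\big(\gamma_j\tau+\Lambda r_j+\omega(\tau)\tau\big).$$

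By Lemma 5.2, (3.3) and (3.4), the long-run average of the second term is at most

$$C\Big(1+\frac{\Lambda K^2}{\delta^5}+\frac{\omega(\tau)r_j}\delta\Big).$$

This is at most $C\delta r_j$ for large $r_0$.

*The first term.* Let slot $n$ be the $p$th slot of its period. Put

$$Z^0\doteq\max_{0\le a\le n}\big[(\xi_{j^-}-\xi_j)(a,n]-\tfrac18\gamma_j\tau(n-a)\big].$$

The $\xi_i(n)$ have the law of increments of compensated Poisson processes. So (5.1) gives $\mathbb E(Z^0-\Lambda r_j)^+\le C\delta r_j$. By (5.6),

$$y(a,n]-\tfrac12\gamma_j\tau(n-a)\le Z^0+C\Lambda r_j-\tfrac18\gamma_j\tau(n-a).$$

By (3.4), the right side is at most $Z^0-\Lambda r_j$ when $n-a\ge n_0$. If $p\ge n_0$, this covers every $a$ before the start of the period.

Let $\mathcal B_k$ be the event that the valve of station $k$ shuts during this period. Outside $\mathcal B_{s(j)}\cup\mathcal B_{s(j^-)}$, the maximum over $a$ within the period is exactly $Z_j(p)$, computed from $\bar v$ by (3.5). Consequently

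$$\max_{a\le n}\big[y(a,n]-\tfrac12\gamma_j\tau(n-a)\big]\le Z_j(p)+(Z^0-\Lambda r_j)^++C\Lambda r_j\big(\mathbf 1_{\{p<n_0\}}+\mathbf 1_{\mathcal B_{s(j)}}+\mathbf 1_{\mathcal B_{s(j^-)}}\big).$$

The fraction of slots with $p<n_0$ is at most $\delta/\Lambda$. Also,

$$\Lambda r_k\mathbf 1_{\mathcal B_k}\le(b_k(m)-\Lambda r_k)^+.$$

After multiplying by $h_j$ and summing over $j$, the valve terms are therefore bounded by the penalty in (3.6), once $1/\delta\ge C$. This proves (b). $\square$

**PROOF OF THEOREM 4.3.** For some $\delta_1>0$, it is NP-hard to approximate the independence number of a cubic graph within the factor $1+\delta_1$ [1]. Given a cubic graph, replace each vertex by two adjacent twins, and each edge by all four edges between the corresponding pairs. The resulting graph $G$ is 7-regular and has the same independence number $\alpha$. If it has $n$ vertices, then $\alpha\ge n/8$. It also has two disjoint independent sets $A_1,A_2$ of size $\alpha$.

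Let $\eta$ be the reciprocal of a large integer. Create a station for each edge $e$, and two stations $u,u'$ for each vertex $u$. The job types are as follows, with $\beta>0$ to be chosen.

| Type | Arrival rate | Route | Service rates | Holding costs |
|---|---|---|---|---|
| $(e,u)$, for $u\in e$ | $(1-\eta)/2$ | $e,\ u$ | $1,\ 7$ | $\beta,\ \eta^2$ |
| $u$ | $(1-\eta)\eta^3/2$ | $u',\ u$ | $1,\ \eta^3$ | $\beta,\ 1$ |

All loads are at most $1-\eta$, with equality at the stations $e$ and $u$. The network lies in $\mathcal N(\kappa)$ for a $\kappa$ that depends only on $\eta$ and $\beta$. We show that, for a suitable $\beta=\beta(\eta)$,

$$|J^*-(n-\alpha)|\le30\eta n.\tag{5.8}$$

The theorem follows by taking $\eta$ and $\delta_0$ small in terms of $\delta_1$.

*Lower bound.* Consider a policy of finite cost. Let $\langle\cdot\rangle$ denote limits of time-averaged expectations along a sequence of times for which $\mathbb E|Q(t)|/t\to0$. Along this sequence every class is served at its arrival rate.

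Let $\sigma_u$ be the indicator that station $u$ holds no job of type $u$. Let $f_u$ be the number of other jobs there, and $y_u$ the total share they receive. Let $x_{e,u}$ be the share of type $(e,u)$ at station $e$. Station $u$ idles a fraction $\eta$ of the time, so $\langle\sigma_u(1-y_u)\rangle\le\eta$.

Put $b\doteq7/\eta^2$. The bounded process $\sigma_u\min(f_u,b)$ has average drift zero. Changes of $\sigma_u$ occur at average rate at most $\eta^3$, and each moves this process by at most $b$. Hence

$$\Big\langle\sigma_u\sum_{e\ni u}x_{e,u}\Big\rangle\ge7\big\langle\sigma_uy_u\mathbf 1_{\{f_u\le b\}}\big\rangle-b\eta^3\ge7\langle\sigma_u\rangle-14\eta-\eta^2\langle f_u\rangle.$$

For $e=\{u,v\}$, the constraint $x_{e,u}+x_{e,v}\le1$ gives

$$\sigma_u\sigma_v\le\sigma_u(1-x_{e,u})+\sigma_v(1-x_{e,v}).$$

Deleting one endpoint of each edge inside $\{u:\sigma_u=1\}$ leaves an independent set. Therefore

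$$\sum_u\langle\sigma_u\rangle\le\alpha+\sum_{e=\{u,v\}}\langle\sigma_u\sigma_v\rangle\le\alpha+14\eta n+\eta^2\sum_u\langle f_u\rangle.$$

The cost is at least $\sum_u\big(1-\langle\sigma_u\rangle+\eta^2\langle f_u\rangle\big)\ge n-\alpha-14\eta n$.

*Upper bound.* Alternate two phases of length $\Theta$. Let $\phi\doteq\mathbf 1_{A_1}-\mathbf 1_{A_2}$. For $e=\{u,v\}$, set

$$x_{e,u}\doteq\tfrac12\big[1\pm\operatorname{sgn}(\phi(u)-\phi(v))\big],$$

with the plus sign in the first phase and the minus sign in the second. Give type $(e,u)$ the share $(1-\eta/2)x_{e,u}$ at station $e$ and the share $(1-\eta/4)x_{e,u}/7$ at station $u$. Give the remaining share $z_u\ge\eta/4$ of station $u$ to type $u$.

The two values of $z_u$ sum to more than one. For $u\in A_1\cup A_2$, they are $1$ and $\eta/4$. Station $u'$ works whenever it has a job and $\sigma_u=1$, except that for $u\in A_1\cup A_2$ it idles during the phase with $z_u=\eta/4$.

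The second buffer of type $(e,u)$ is dominated by a time-changed $M/M/1$ queue with mean at most $4/\eta$. These buffers cost at most $28\eta n$ in total. Station $u$ never holds more than one job of type $u$. For $u\in A_1\cup A_2$, the average number is at most $\frac12+2/(\eta^4\Theta)$. For large $\Theta$, these jobs cost at most $n-\alpha+\eta n$.

It remains to treat the first buffers. If it were never empty, the first buffer of type $(e,u)$ would be drained at average rate $(1-\eta/2)/2$. That of type $u$ would be drained at an average rate whose limit, as $\Theta\to\infty$, is at least $\eta^3/(2(1+\eta^3))$. Both rates exceed the corresponding arrival rates.

Fix $\Theta$ large. Observed at multiples of $2\Theta$, each first buffer has uniformly negative drift when it is long, and its increments are dominated by Poisson variables. Its mean is therefore bounded in time [13]. Each type evolves according to one of finitely many laws that do not depend on $G$. So the first buffers cost at most $\eta n$ for sufficiently small $\beta=\beta(\eta)$. This proves (5.8). $\square$

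## APPENDIX: PROOFS OF LEMMAS 4.5 AND 5.1–5.3

**PROOF OF LEMMA 4.5.** Let $t\ge u\ge1$ and $Y\doteq M_k^W(t-u,t]$. By (2.2), $W_k(t)\ge Y^+-\varepsilon_ku$. The martingales $M_j$ are orthogonal, and some source has coefficient at least $1/\kappa$ in $M^W_k$. Thus $\mathbb EY=0$, $\mathbb EY^2\ge cu$ and $\mathbb EY^4\le Cu^2$.

Hölder's inequality gives $\mathbb EY^+\ge c_2\sqrt u$ for some $c_2=c_2(\kappa)>0$. If $\varepsilon_k\le c_2/2$, take $u=c_2^2/(4\varepsilon_k^2)$. Then $\mathbb EW_k(t)\ge c_2^2/(4\varepsilon_k)$ for all large $t$. Otherwise $1/\varepsilon_k\le2/c_2$. Sum over $k$ and use $\sum_kW_k\le C\,h\cdot Q$. $\square$

**PROOF OF LEMMA 5.1.** Let $Y^*(t)\doteq\sup_{u\le t}|Y(u)|$. Split the range of $u$ at the points $(2^i-1)x/\gamma$. The random variable in the lemma is then at most

$$\sum_{i\ge0}\big(Y^*(2^{i+1}x/\gamma)-2^ix\big)^+.$$

Since $(y-a)^+\le y^4/a^3$, its expectation is at most $\sum_{i\ge0}4A\,2^{-i}/(\gamma^2x)$. $\square$

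**PROOF OF LEMMA 5.2.** The positive part of $L_{n-1}+\zeta(n)-y$ is $L_n$. Call its negative part $\Delta_n$. Squaring, taking expectations and summing gives

$$2y\sum_{i<n}\mathbb EL_i\le n\sigma^2+ny^2-\sum_{i\le n}\mathbb E\Delta_i^2.$$

Also $\sum_{i\le n}\mathbb E\Delta_i=\mathbb EL_n+ny\ge ny$. By the Cauchy–Schwarz inequality, $\sum_{i\le n}\mathbb E\Delta_i^2\ge ny^2$. $\square$

**PROOF OF LEMMA 5.3.** Standardized Poisson laws converge to the normal law in the quadratic Wasserstein distance, and the quantile coupling attains that distance. This gives the assertion for the BCP.

For the network, fix a slot. Let $A_j$ be the increment of the compensator of $D_j$ over it. Count the points of $D_j$ until the compensator has increased by $\lambda_j\tau$ or the slot ends. Add a conditionally independent Poisson variable with mean $(\lambda_j\tau-A_j)^+$, and call the total $\xi_j+\lambda_j\tau$. Adjoin the added variables to the filtration at the end of the slot.

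Since the $D_j$ have no common jumps, the product of their stopped exponential martingales is a martingale (see [11]). Together with the added variables, this shows that the totals have conditional characteristic function

$$\exp\Big(\sum_j\lambda_j\tau\,(e^{\mathrm i\theta_j}-1)\Big)$$

given the past. This is the required law; the construction is a version of the multivariate time change theorem [12].

The error $\zeta_j$ is the increment of $M_j$ after counting stops, minus the centered added variable. These two terms are orthogonal, so

$$\mathbb E\zeta_j^2=\mathbb E(A_j-\lambda_j\tau)^++\mathbb E(\lambda_j\tau-A_j)^+.$$

Finally, $A_j-\lambda_j\tau$ is the increment of $V_j$ over the slot. $\square$
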